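\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Lcal}{\mathcal L}

\title{\scshape The Erd\H{o}s--Menger theorem, and infinite gammoids, in Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the infinite Menger theorem of Aharoni and Berger from graphs to Hausdorff spaces. If $A$ and $B$ are finitely separated locally along every $A$--$B$ arc, then there are disjoint $A$--$B$ arcs and an $A$--$B$ separator consisting of one point from each of them.

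In the classical setting of locally compact, locally connected metric spaces, we determine exactly when this duality holds for all closed sets in all subspaces: it does if and only if the space is regular in Menger's sense.

Our main tool is a decomposition of an arbitrary Hausdorff space into pieces with finite frontier. It also shows that Carmesin's Menger-type theorem holds in every Hausdorff space, and that topological gammoids are finitary matroids there.
\end{abstract}

\section{Introduction}

Menger's theorem began as a statement about arcs in a topological space \cite{menger}, and it has since grown in two directions. In topology, N\"obeling \cite{noebeling}, Zippin \cite{zippin} and Whyburn \cite{whyburn} proved the $n$-arc theorem for locally connected spaces. Later, Thomassen and Vella \cite{TV} adapted augmenting paths to arcs, and Heine \cite{heine} treated the axiomatic setting of path spaces. These duality theorems concern finitely many arcs.

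In graph theory, Aharoni and Berger \cite{AB} proved Erd\H{o}s's structural form of Menger's theorem for infinitely many paths. Bruhn, Diestel and Stein \cite{BDS}, extending work of Diestel \cite{diestel}, allowed $A$ and $B$ to contain ends provided that neither set meets the closure of the other. Carmesin \cite{carmesin} proved a Menger-type theorem for linkages to the closure of $B$, and used it to construct topological gammoids. These theorems concern graphs. In this paper we bring the two directions together.

\vspace{0.3cm}

Let $X$ be a Hausdorff space and $A,B\se X$. An \emph{$A$--$B$ arc} is an arc from a point of $A$ to a point of $B$.\footnote{A single point counts as an arc. Since $A$ and $B$ need not be closed, we allow inner points in $A\cup B$.} A set \emph{separates} $A$ from $B$ if it meets every $A$--$B$ arc. An \emph{Erd\H{o}s--Menger pair} $(\Pcal,S)$ consists of a set $\Pcal$ of disjoint $A$--$B$ arcs and a set $S$ that separates $A$ from $B$ and is obtained by choosing one point from each arc in $\Pcal$.

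We call $A$ and $B$ \emph{locally finitely separated} if for every $A$--$B$ arc $Q$ there is a finite set $T(Q)$ that meets all those $A$--$B$ arcs that meet $Q$. Any two vertex sets of a graph have this property: take for $T(Q)$ the vertices of the path $Q$.

\begin{thm}\label{main}
Any two locally finitely separated subsets of a Hausdorff space have an Erd\H{o}s--Menger pair.
\end{thm}

The space need not be metrizable, locally connected or locally compact, and its cardinality is arbitrary. Theorem~\ref{main} contains the undirected Aharoni--Berger theorem, the theorem of Bruhn, Diestel and Stein, and the $n$-arc theorem.

Some hypothesis is needed: without one, even the cardinality version of Menger's theorem fails for a plane Peano continuum (Example~\ref{grid}). In Menger's own setting we find the exact dividing line. A space is \emph{rim-finite}, or \emph{regular} in the terminology of curve theory, if every point has arbitrarily small open neighbourhoods with finite boundary.

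\begin{thm}\label{char}
The following are equivalent for a locally compact, locally connected, metrizable space $X$.
\begin{enumerate}[\rm(i)]
\item In every subspace of $X$, any two closed sets have an Erd\H{o}s--Menger pair.
\item $X$ is rim-finite.
\end{enumerate}
The implication from {\rm(ii)} to {\rm(i)} holds for all Hausdorff spaces.
\end{thm}

For graphs with ends, an example of K\"uhn in \cite{diestel} shows that the closure condition of \cite{BDS} cannot simply be omitted. We show that it can be omitted if one passes to the closure of the separator.

\begin{cor}\label{closure}
Let $A$ and $B$ be arbitrary sets of vertices and ends of a graph $G$. Then there is a set of disjoint $A$--$B$ arcs in $|G|$, none with an end as an inner point, and a choice $S$ of one point from each, such that the closure of $S$ separates $A$ from $B$ in $|G|$.
\end{cor}

\vspace{0.3cm}

Our method also applies to gammoids, and here no hypothesis is needed. We adapt the definitions of \cite{carmesin}. A point $x$ \emph{dominates} $B$ if no finite set avoiding $x$ separates $x$ from $B$; in particular the points of $B$ do. A \emph{ray} is a continuous injective image of $[0,\infty)$. It \emph{dominates} $B$ if no finite set separates it from $B$. A \emph{domination linkage} from $A$ to $B$ is a disjoint family $(Q_a\mid a\in A)$ in which $Q_a$ starts at $a$ and is either an arc ending at a point that dominates $B$, or a ray that dominates $B$. Let $\Lcal_T(X,B)$ be the set of all $A\se X$ that have one.

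\begin{thm}\label{gammoid}
Let $X$ be a Hausdorff space and $B\se X$.
\begin{enumerate}[\rm(i)]
\item A set $A$ has a domination linkage to $B$ if and only if every finite subset of $A$ can be linked to $B$ by disjoint arcs.
\item $\Lcal_T(X,B)$ is the set of independent sets of a finitary matroid.
\end{enumerate}
\end{thm}

For graphs, this is the undirected case of the two main theorems of \cite{carmesin}. Our proof does not use them.

The main tool throughout is Theorem~\ref{skeleton}, which cuts any Hausdorff space into pieces with finite frontier in such a way that every connected set finitely separated from a given set is cut only finitely often. Theorem~\ref{gammoid} then follows by compactness. For Theorem~\ref{main} we replace each piece by a finite graph inside it and apply the Aharoni--Berger theorem. Thus we extend that theorem but do not re-prove it, and we do not treat directed arcs. A reduction to the vertex version is also the strategy of \cite{BDS}. Our pieces are related to the exact sets of \cite{carmesin} and to the important separators of Marx \cite{marx}.

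After the preliminaries, Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{apps} compares it with existing Menger-type theorems and proves Corollary~\ref{closure} and Theorem~\ref{char}. Section~\ref{gammoids} proves Theorem~\ref{gammoid}.

\section{Preliminaries}

For graphs and for the space $|G|$ of a graph with its ends we follow \cite{book}. All spaces are Hausdorff. Hence arcs are closed, and the image of a topological path contains an arc between its endpoints. \emph{Connected} and \emph{component} always mean arcwise connected and arc-component. The one exception is the phrase `locally connected', which has its usual meaning. We write $xQy$ for the subarc of $Q$ between $x$ and $y$.

\begin{thm}[Aharoni and Berger \cite{AB}]\label{ABthm}
For any vertex sets $A$ and $B$ in any graph, there is a set of disjoint $A$--$B$ paths and a choice of one vertex from each of them such that every $A$--$B$ path contains a chosen vertex.
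\end{thm}

Call a point \emph{crowded} (for $A$ and $B$) if it has no neighbourhood $U$ such that some finite set meets all those $A$--$B$ arcs that meet $U$. Since arcs are compact, we have the following.

\begin{lem}\label{local}
If no point is crowded, then $A$ and $B$ are locally finitely separated.\qed
\end{lem}

Hence Theorem~\ref{main} says something about arbitrary $A$ and $B$. Applied in the complement of the set $Z$ of crowded points, it yields disjoint $A$--$B$ arcs and a choice $S$ of one point from each such that $S\cup Z$ separates $A$ from $B$.

We shall also use the following observation. If $(\Pcal,S)$ is an Erd\H{o}s--Menger pair and we replace each arc in $\Pcal$ by a subarc that is still an $A$--$B$ arc, then we again have an Erd\H{o}s--Menger pair, because $S$ meets these subarcs.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Finite graphs in a space}

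Here we prove Menger's theorem for finitely many arcs, by augmenting arcs as in \cite{TV,heine}. Two arcs can meet in a Cantor set, and we need the additional information that this can be avoided, even relative to arcs chosen earlier.

A \emph{finite graph in $X$} is a union $H$ of a finite set $V(H)$ of \emph{vertices} and finitely many arcs between vertices, its \emph{edges}, whose interiors are disjoint from each other and from $V(H)$. A finite graph $H'$ is an \emph{extension} of $H$ if $H\se H'$ and $V(H)\se V(H')$. Paths in $H$ start and end at vertices.

\begin{lem}\label{ear}
Let $P$ be a subgraph of a finite graph $H$ in $X$, and let $R$ be an arc from $u$ to $v$ with no inner point in $P$. Then some extension of $H$ contains a $u$--$v$ path with no inner point in $P$.
\end{lem}

\begin{proof}
Consider in turn the edges $e$ of $H$ that are not in $P$. If the current arc meets $e$, replace its subarc between its first and last points on $e$ by the subarc of $e$ between these points. The result is again a $u$--$v$ arc with no inner point in $P$. Its intersection with $e$ is connected, and after the remaining steps this intersection still has only finitely many components. So the final arc meets $H$ in finitely many points and subarcs. Add it to $H$, and declare these points, the endpoints of these subarcs, and $u$ and $v$ to be vertices.
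\end{proof}

\begin{lem}\label{finite}
Let $H$ be a finite graph in $X$, let $A,B\se X$, and let $k\in\mathbb N$. If no set of fewer than $k$ points separates $A$ from $B$ in $X$, then some extension of $H$ contains $k$ disjoint $A$--$B$ paths.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. By induction we may assume that $H$ contains disjoint $A$--$B$ paths $P_1,\dots,P_{k-1}$. Suppose that no extension contains $k$ such paths. We identify each $P_i$ with $[0,1]$, or with $\{0\}$ if it is trivial, so that it starts in $A$.

A \emph{cut} of an extension $H'$ is a choice of points $s_i\in P_i$ that together meet every $A$--$B$ path of $H'$. Cuts exist by Menger's theorem for finite graphs. Let $\sigma_i(H')$ be the infimum of $s_i$ over all cuts of $H'$, and let $\sigma=\sum_i\sigma_i$. Passing to an extension cannot decrease any $\sigma_i$. Choose $H_0=H$ and successive extensions $H_1,H_2,\dots$ such that
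\begin{equation}\label{greedy}
\sigma(H')\le\sigma(H_{n+1})+\tfrac1{n+1}\quad\text{for every extension $H'$ of $H_n$.}
\end{equation}
Let $s_i^*=\lim_n\sigma_i(H_n)$. Call the points of $P_i$ before $s_i^*$ \emph{low}, and those after it \emph{high}.

By assumption some $A$--$B$ arc $R$ avoids all the $s_i^*$. The low points on $R$ form a closed set, and so do the high points. Let $v$ be the first high point of $R$, or its last point if there is none. Let $u$ be the last low point of $R$ up to $v$, or the first point of $R$ if there is none. Then $uRv$ has no inner point on any $P_i$.

Let $n$ be so large that $u<\sigma_i(H_n)$ if $u$ is a low point of $P_i$. By Lemma~\ref{ear}, some extension $H'$ of $H_n$ contains a $u$--$v$ path with no inner point on any $P_i$. If $u$ is low, prolong this path backwards along the $P_i$ containing $u$. If $v$ is high, prolong it forwards along the $P_j$ containing $v$. We obtain a walk from $A$ to $B$, which every cut of $H'$ has to meet.

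By the choice of $n$, a cut of $H'$ can meet this walk only at $v$ or later, and only if $v$ is high. So $v$ is a high point of some $P_j$, and $\sigma_j(H')\ge v$. Hence $\sigma(H')\ge\sigma(H_n)+(v-s_j^*)$. As $v-s_j^*$ is positive and independent of $n$, and $\sigma(H_n)$ converges, this contradicts (\ref{greedy}) for large $n$.
\end{proof}

\subsection{Cells and skeletons}\label{cells}

In this subsection we fix an arbitrary set $M\se X$ and construct our decomposition.

A set $C\se X$ is \emph{arc-open} if $Q\cap C$ is open in $Q$ for every arc $Q$. Its \emph{frontier} $\partial C$ consists of the points $z\notin C$ that are an endpoint of a nontrivial arc $Q$ with $Q\sm\{z\}\se C$. If an arc starts in $C$ and leaves it, then it has a first point outside $C$, and this point lies in $\partial C$.

A \emph{cell} is an arc-open set that has finite frontier and avoids $M$. Its \emph{order} is the size of its frontier. Every cell $C$ is a union of components of $X\sm\partial C$. Conversely, if $T$ is finite, then any union of components of $X\sm T$ that avoids $M$ is a cell with frontier contained in $T$. In particular, the components of a cell are cells. If $C$ and $D$ are cells, then so are $C\cup D$ and $C\cap D$, and their frontiers lie in $\partial C\cup\partial D$.

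\begin{lem}\label{chain}
The union $U$ of a chain of cells of order at most $k$ is a cell of order at most $k$.
\end{lem}

\begin{proof}
Clearly $U$ is arc-open and avoids $M$. Suppose that $z_0,\dots,z_k$ are distinct points of $\partial U$. As $X$ is Hausdorff, there are disjoint arcs $Q_i$ from points $x_i\in U$ to $z_i$. Some cell of the chain contains all the $x_i$. Its frontier meets every $Q_i$, a contradiction.
\end{proof}

A \emph{skeleton} (for $M$) is a set $W\se X$ such that
\begin{enumerate}[(S1)]
\item every connected cell contains only finitely many points of $W$;
\item every component of $X\sm W$ is a cell.
\end{enumerate}

\begin{thm}\label{skeleton}
Every subset $M$ of a Hausdorff space has a skeleton.
\end{thm}

\begin{proof}
Let $O$ be the union of all cells, and let $K$ be a component of $O$. Every point of $K$ lies in a connected cell, and this cell is contained in $K$.

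Call a cell $C\se K$ \emph{full} if every cell $C'$ with $C\subsetneq C'\se K$ has larger order than $C$. Every cell in $K$ is contained in a full one. Indeed, among the cells in $K$ that contain it consider those of least order, and take a maximal one by Lemma~\ref{chain} and Zorn's lemma.

Let $C_0\se K$ be a nonempty full cell. Given $C_n$, put $T_n=\partial C_n$ and choose a full cell $C_{n+1}\se K$ that contains $C_n\cup(T_n\cap K)$. This is possible because finite unions of cells are cells. Let $U=\bigcup_n C_n$.

\begin{sublem}\label{absorb}
Every connected cell $D$ that meets $U$ is contained in some $C_n$.
\end{sublem}

\begin{proof}
Suppose not. We have $D\se K$. The sets $C_n\cup T_n$ increase with $n$, so their intersections with the finite set $\partial D$ are eventually constant. From now on, let $n$ be so large that this has happened and that $C_n$ meets $D$. As $D$ is connected and not contained in $C_n$, it meets $T_n$.

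The cell $C_n\cup D$ properly contains $C_n$, and its frontier lies in $(T_n\sm D)\cup\partial D$. Since $C_n$ is full, it follows that
\begin{equation}\label{bounded}
|T_n\cap D|<|\partial D|.
\end{equation}

The cell $C'=C_n\cup(C_{n+1}\cap D)$ contains $T_n\cap D$, so it too properly contains $C_n$. We claim that
\[
\partial C'\se(T_n\sm D)\cup(T_{n+1}\cap D).
\]
Let $z\in\partial C'$. If $z\in T_n$, then $z\notin D$, as $T_n\cap D\se C'$. So assume that $z\notin T_n$. Then $z\in\partial(C_{n+1}\cap D)$, and hence $z$ lies both in $C_{n+1}\cup T_{n+1}$ and in $D\cup\partial D$. If $z$ were in $\partial D$, it would lie in $C_n\cup T_n$ by the choice of $n$, which it does not. So $z\in D$. As $z\notin C'$, we get $z\in T_{n+1}$. This proves the claim.

Since $C_n$ is full, the claim gives $|T_{n+1}\cap D|>|T_n\cap D|$. This holds for all large $n$, contradicting (\ref{bounded}).
\end{proof}

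It follows that $U=K$. Otherwise some arc in $K$ starts in $U$ and has a first point $z$ outside $U$. A connected cell containing $z$ also contains the points just before $z$, and so lies in $U$ by Sublemma~\ref{absorb}, a contradiction. Thus every connected cell in $K$ lies in some $C_n$.

Let $W$ consist of $X\sm O$ together with the sets $T_n\cap K$, for all $n$ and all components $K$ of $O$. A point of $T_n$ that lies in $O$ lies in $K$, so $T_n\se W$. Moreover $C_n\cap W\se T_0\cup\dots\cup T_{n-1}$ is finite, which gives (S1).

A component $L$ of $X\sm W$ meets some $C_n$, for some $K$, and avoids $T_n$. So $L\se C_n$, and $L$ is a component of the complement of the finite set $T_n\cup(C_n\cap W)$. This gives (S2).
\end{proof}

Given a skeleton $W$, we group the components of $X\sm W$ by their frontiers, which are finite subsets of $W$. A \emph{layer} is the union of all those components that have one given frontier. The layers partition $X\sm W$, and each layer is a cell whose frontier lies in $W$.

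\subsection{A skeleton for $A$ and $B$}

For the rest of this section, let $A$ and $B$ be locally finitely separated. Let $\Pcal_0$ be a maximal set of disjoint $A$--$B$ arcs, and let $M$ consist of one point from each of them. Let $W$ be a skeleton for $M$.

\begin{lem}\label{meetsW}
Every $A$--$B$ arc $Q$ contains only finitely many points of $W$.
\end{lem}

\begin{proof}
Only finitely many arcs in $\Pcal_0$ meet $T(Q)$. Let $T$ consist of $T(Q)$ and the points of $M$ on these arcs. Let $J$ be one of the finitely many intervals of $Q\sm T$.

Suppose that $X\sm T$ contains two disjoint $J$--$M$ arcs $R_1$ and $R_2$. They end on arcs $P_1,P_2\in\Pcal_0$ that avoid $T(Q)$, and hence avoid $Q$. Let $J'\se J$ be the arc between the starting points of $R_1$ and $R_2$. Shorten each $R_i$ to an arc from $J'$ to $P_1\cup P_2$ with no inner point in $J'\cup P_1\cup P_2$. Together with a subarc of $J'$, the two shortened arcs form an arc $R$ that meets $Q$, and that meets $P_1\cup P_2$ precisely in its two endpoints.

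If these endpoints lie on the same $P_i$, replace the part of $P_i$ between them by $R$. Otherwise follow $P_1$ from $A$ to $R$, then $R$, and then $P_2$ to $B$. In both cases we obtain an $A$--$B$ arc that meets $Q$ and avoids $T(Q)$, which is impossible.

By Lemma~\ref{finite}, applied in $X\sm T$, a set of at most one point therefore separates $J$ from $M$ in $X\sm T$. So $J$ is covered by at most one point and two connected cells. The lemma now follows from (S1).
\end{proof}

\begin{lem}\label{finitecut}
For every layer $L$, some finite set meets all $A$--$B$ arcs contained in $L$.
\end{lem}

\begin{proof}
An arc $P\in\Pcal_0$ that meets $L$ also meets $\partial L$, because it contains a point of $M$. So there are only finitely many such $P$. By the maximality of $\Pcal_0$, every $A$--$B$ arc in $L$ meets one of them, and hence meets one of the corresponding sets $T(P)$.
\end{proof}

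\subsection{Reduction to a graph}

Let $L$ be a layer. For each of the finitely many pairs $(F_1,F_2)$ with $F_1\cup F_2=\partial L$, consider the sets
\begin{equation}\label{terminals}
A'=F_1\cup(A\cap L)\qquad\text{and}\qquad B'=F_2\cup(B\cap L)
\end{equation}
in the space $L\cup\partial L$. By Lemma~\ref{finitecut}, they are separated there by a finite set. Start with the edgeless graph on $\partial L$, and apply Lemma~\ref{finite} once for each pair. We obtain a finite graph $H_L$ in $L\cup\partial L$, with $\partial L\se V(H_L)$, such that
\begin{enumerate}
\item[$(*)$] for every pair $(F_1,F_2)$, the maximum number of disjoint $A'$--$B'$ paths in $H_L$ equals the least size of a set separating $A'$ from $B'$ in $L\cup\partial L$.
\end{enumerate}

Let $G$ be the graph formed by the vertices in $W$ and all the graphs $H_L$. The interiors of the edges of $H_L$ lie in $L$. So paths in $G$ are arcs in $X$, and disjoint paths are disjoint arcs.

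\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{ABthm} to $A\cap V(G)$ and $B\cap V(G)$ in $G$, to obtain paths $\Pcal$ and a separator $S$. We keep $\Pcal$, and move the points of $S$ along their paths so that they separate in $X$.

Call a vertex of $G-S$ \emph{left} if it can be reached from $A$ in $G-S$, and \emph{right} otherwise. The vertices in $A\sm S$ are left and those in $B\sm S$ are right. On each path in $\Pcal$, the vertices before its vertex in $S$ are left, and those after it are right.

Fix a layer $L$. Let $F_1$ consist of the points of $\partial L$ that are left or in $S$, and $F_2$ of those that are right or in $S$. Define $A'$ and $B'$ by (\ref{terminals}), and put $S_L=S\cap(L\cup\partial L)$. No path in $G-S$ joins a left vertex to a right one, so $S_L$ meets every $A'$--$B'$ path in $H_L$. By $(*)$, some set $S_L'$ of at most $|S_L|$ points separates $A'$ from $B'$ in $L\cup\partial L$.

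For each $s\in S_L$ we define an arc $Q_s$. If $s\in\partial L$, let $Q_s=\{s\}$. If $s\in L$, follow the path of $\Pcal$ through $s$ in both directions until it reaches $\partial L$ or ends, and let $Q_s$ be the part traversed. The $Q_s$ are disjoint $A'$--$B'$ arcs in $L\cup\partial L$. Hence $S'_L$ consists of exactly one point from each $Q_s$.

For $s\in S\cap L$ let $s'$ be the point of $S_L'$ on $Q_s$, and for $s\in S\cap W$ let $s'=s$. The set $S'=\{s'\mid s\in S\}$ consists of one point from each path in $\Pcal$, and it contains every $S_L'$.

Suppose that some $A$--$B$ arc $Q$ in $X$ avoids $S'$. By Lemma~\ref{meetsW} it has finitely many points in $W$, and each of them is left or right. Let $x$ be the last left point of $Q\cap W$, or the first point of $Q$ if there is none. Let $y$ be the next point of $W$ on $Q$ after $x$, or the last point of $Q$ if there is none. Then $x$ is a left point of $W$ or lies in $A\sm W$, and $y$ is a right point of $W$ or lies in $B\sm W$. The set $xQy\sm W$ is nonempty and connected, so it lies in one layer $L$. Thus $xQy$ is an $A'$--$B'$ arc in $L\cup\partial L$, and it meets $S'_L\se S'$. This contradiction shows that $(\Pcal,S')$ is an Erd\H{o}s--Menger pair.
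\end{proof}

\section{Applications and limits of Theorem~\ref{main}}\label{apps}

\subsection{Existing Menger-type theorems}

If there is a finite bound on the number of disjoint $A$--$B$ arcs, then by Lemma~\ref{finite} some finite set separates $A$ from $B$, and Theorem~\ref{main} applies. In a locally connected, completely metrizable space, open sets that are connected in the usual sense are arcwise connected. So there a finite set that meets all $A$--$B$ arcs also separates $A$ from $B$ topologically, and we recover the $n$-arc theorem.

For graphs with ends we obtain the following.

\begin{cor}\label{ends}
Let $\Psi$ be a set of ends of a graph $G$, and let $A,B\se V(G)\cup\Psi$. Suppose that no end in $\Psi$ is an accumulation point of both $A$ and $B$. Then $A$ and $B$ have an Erd\H{o}s--Menger pair in the subspace $G\cup\Psi$ of $|G|$.
\end{cor}

\begin{proof}
An $A$--$B$ arc that contains an inner point of an edge contains the whole edge. So no point of $G$ is crowded. Each $\omega\in\Psi$ has a basic open neighbourhood, given by a finite vertex set $F$, that contains no point of $A\sm\{\omega\}$ or no point of $B\sm\{\omega\}$. Every $A$--$B$ arc that meets this neighbourhood meets $F\cup\{\omega\}$. Now apply Lemma~\ref{local} and Theorem~\ref{main}.
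\end{proof}

The case $\Psi=\emptyset$ is Theorem~\ref{ABthm}. Next suppose that no end in $A$ lies in $\overline B$ and no end in $B$ lies in $\overline A$, and let $\Psi$ be the set of ends in $A\cup B$. Then $A$ and $B$ are closed in $G\cup\Psi$, so we may shorten the arcs until they have no inner point in $A\cup B$. They then are \emph{tracks}, by which we mean arcs with no end as an inner point. This is the theorem of Bruhn, Diestel and Stein \cite{BDS}. Corollary~\ref{ends} also allows arcs to pass through ends, and it allows ends in $\overline A$ that are isolated points of $B$.

\begin{proof}[Proof of Corollary~\ref{closure}]
We take the ends in $A\cap B$ as trivial arcs, put them in $S$, and delete them from $A$ and $B$. Now call an end \emph{bad} if it lies in $A\cap\overline B$ or in $B\cap\overline A$. Let $A_0$ and $B_0$ be $A$ and $B$ without the bad ends, and let $\Psi$ be the set of ends in $A_0\cup B_0$. As above, $A_0$ and $B_0$ have an Erd\H{o}s--Menger pair $(\Pcal,S_0)$ in $G\cup\Psi$ that consists of tracks. Put $S_0$ in $S$.

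We enlarge $\Pcal$ in two rounds, keeping its members disjoint. First we add a maximal set of $A$--$B$ tracks with exactly one bad endpoint, and put these bad endpoints in $S$. Then we add a maximal set of $A$--$B$ tracks with two bad endpoints, and put any one point of each in $S$.

We claim that every bad end $\omega$ lies in $\overline S$. Suppose not, and say $\omega\in B\cap\overline A$. Take a basic open neighbourhood $U$ of $\omega$ that avoids $S$. Every member of $\Pcal$ that meets $U$ also leaves it, and so meets the finite vertex set defining $U$. Hence there are only finitely many such members. By shrinking $U$ we may assume that $U$ meets no member of $\Pcal$, except possibly one track $D$ that ends in $\omega$, and that $U$ does not contain the other endpoint of $D$. As $\omega\notin S$, such a track $D$ was added in the second round.

Pick $a\in A\cap U$. If $a$ is not bad, then a track from $a$ to $\omega$ in $U$ could have been added in the first round. If $a$ is bad, it has a basic open neighbourhood in $U$ that avoids $D$. This contains a track from $a$ to $B$, which could have been added in one of the rounds. The claim follows.

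Now suppose that an $A$--$B$ arc avoids $\overline S$. By the claim, its endpoints $a$ and $b$ lie in $A_0$ and $B_0$. Cover the arc by finitely many basic open sets that avoid $S$. The points of $G\cup\{a,b\}$ in any one of these sets form a connected set, and any two of the sets that meet share a point of $G$. So $G\cup\{a,b\}$ contains an $a$--$b$ arc avoiding $S_0$, a contradiction.
\end{proof}

\subsection{Rim-finite spaces}

In this subsection we prove Theorem~\ref{char}. The obstruction that we shall find is a variant of K\"uhn's example. A \emph{ladder} in a metric space consists of two disjoint arcs $R$ and $R'$ and infinitely many disjoint $R$--$R'$ arcs, its \emph{rungs}, that have no inner point in $R\cup R'$.

\begin{lem}\label{ladder}
A metric space that contains a ladder has a subspace in which two disjoint closed sets have no Erd\H{o}s--Menger pair.
\end{lem}

\begin{proof}
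Choose rungs $P_0,P_1,\dots$, with $P_n$ running from $x_n\in R$ to $y_n\in R'$, such that the $x_n$ are monotone along $R$ and the $y_n$ are monotone along $R'$. Let $q=\lim x_n$. We call $x_0Rq$ the \emph{spine}. For $i\ge0$, the $i$th \emph{block} consists of
\begin{itemize}
\item the segment $x_{4i}Rx_{4i+3}$ of the spine;
\item the two \emph{teeth} $P_{4i}$ and $P_{4i+3}$;
\item the \emph{ear} $P_{4i+1}\cup y_{4i+1}R'y_{4i+2}\cup P_{4i+2}$.
\end{itemize}
Let $Y$ be the union of the spine and the blocks. Let $A$ be the set of the tips $y_{4i}$ and $y_{4i+3}$ of the teeth. Choose inner points $b_i$ of $P_{4i+1}$ that converge to $q$, and let $B=\{q,b_0,b_1,\dots\}$. Then $A$ and $B$ are disjoint and closed in $Y$.

The space $Y$ has no unexpected arcs. Indeed, by Sierpi\'nski's theorem that an arc cannot be partitioned into countably many, but at least two, nonempty closed sets, any arc in $Y\sm(R\cup R')$ lies in a single rung. As $R$ and $R'$ have positive distance, an arc traverses only finitely many rungs. So every arc in $Y$ is a finite concatenation of subarcs of the spine, the teeth and the ears.

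Suppose that $(\Pcal,S)$ is an Erd\H{o}s--Menger pair. We may assume that each arc in $\Pcal$ meets $B$ only in its last point.

We first show that every $b_i$ is in $S$. The $i$th block contains two $A$--$b_i$ arcs that meet only in $b_i$. So if $b_i\notin S$, the block contains two points of $S$. One of these, say $s$, lies on an arc $P\in\Pcal$ that does not end in $b_i$. After $s$, this arc passes through the base $t$ of a tooth of an adjacent block. No arc of $\Pcal$ meets this tooth outside $t$. Hence the tooth, followed by $P$ from $t$ onwards, is an $A$--$B$ arc avoiding $S$, a contradiction.

Thus every $b_i$ is the last point of an arc in $\Pcal$. An arc of $\Pcal$ ending in $q$ would contain a final segment of the spine, and so would cut off almost all the $b_i$ from $A$. So there is no such arc, and $S=\{b_0,b_1,\dots\}$. But then the tooth $P_0$ followed by the spine avoids $S$.
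\end{proof}

\begin{lem}\label{rail}
Let $X$ be a locally compact, locally connected metric space. Let $P_1,P_2,\dots$ be disjoint arcs of diameter at least $r>0$, and let $p_n\in P_n$ converge to a point of an open set $U$. Then some arc in $U$ meets infinitely many of the $P_n$.
\end{lem}

\begin{proof}
Let $q_1=\lim p_n$. Choose $r_1<r/2$ so that the closed ball of radius $2r_1$ about $q_1$ is compact and contained in $U$, and put $r_{j+1}=r_j/10$. We define points $q_j$, infinite sets $N_1\supseteq N_2\supseteq\dots$ of indices, and points $p_n^j\in P_n$ that converge to $q_j$ along $N_j$. We start with all indices and with $p_n^1=p_n$.

For large $n\in N_j$, let $P_n^j$ be a subarc of $P_n$ that starts at $p_n^j$ and ends when it first reaches distance $r_j$ from $q_j$. Let $p_n^{j+1}$ be its last point. By compactness, these points converge to some $q_{j+1}$ along an infinite set $N_{j+1}\se N_j$.

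Since $d(q_j,q_{j+1})=r_j$, the $q_j$ converge to a point $q$. Let $D_j$ be the closed ball of radius $r_j/10$ about $q_j$. Each $D_j$ has positive distance from $q$ and from the union of the other balls. Let $V_j\se D_j$ be a connected neighbourhood of $q_j$. Choose distinct $n_j\in N_{j+1}$ such that $q\notin P_{n_j}$ and $P_{n_j}^j$ runs from $V_j$ to $V_{j+1}$. Joining these arcs inside the sets $V_j$ gives a path in $U$ from $V_1$ to $q$. Its image contains an arc $R$ from $V_1$ to $q$.

If $R$ met only finitely many of the $P_{n_j}$, then a nontrivial final segment of $R$ would lie in $\{q\}\cup\bigcup_j D_j$. This is impossible, as every $D_j$ is open and closed in that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Let $X$ be rim-finite, and let $A$ and $B$ be closed in a subspace $Y$. We take the points of $A\cap B$ as trivial arcs and delete them from $Y$. Every remaining point has an open neighbourhood with finite boundary that avoids $A$ or $B$. Every $A$--$B$ arc that meets this neighbourhood meets its boundary. So (i) follows from Lemma~\ref{local} and Theorem~\ref{main}.

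Conversely, suppose that (i) holds but $X$ is not rim-finite at $x$. Then there is an $r>0$ such that the closed ball of radius $2r$ about $x$ is compact and contains no open neighbourhood of $x$ with finite boundary. Let
\[
A=\{y\mid d(x,y)\le r\}\qquad\text{and}\qquad B=\{y\mid d(x,y)\ge 2r\}.
\]
No finite set $T$ separates $A$ from $B$. Otherwise the open ball of radius $r$, together with the components of $X\sm T$ that meet $A$, would be an open neighbourhood of $x$ that avoids $B$ and has its boundary in $T$.

By (i) there are therefore infinitely many disjoint $A$--$B$ arcs $P_n$. We stop each at its first point in $B$. By compactness we may assume that their first points converge to some $a\in A$ and their last points to some $b\in B$. By Lemma~\ref{rail}, some arc $R$ within distance $r/3$ of $a$ meets infinitely many $P_n$. By the same lemma, some arc $R'$ within distance $r/3$ of $b$ meets infinitely many of those. Subarcs of these $P_n$ form a ladder with $R$ and $R'$. By Lemma~\ref{ladder}, this contradicts (i).
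\end{proof}

One might hope that in Theorem~\ref{main} it is enough that no $A$--$B$ arc meets infinitely many disjoint $A$--$B$ arcs. It is not, even for disjoint closed sets in a plane Peano continuum.

\begin{eg}\label{grid}
Let $X$ be the union of the vertical segments $\{0\}\times[0,1]$ and $\{1/n\}\times[0,1]$ and the horizontal segments $[0,1/n]\times\{j2^{-n}\}$, for $n\ge1$ and $0\le j\le2^n$. Let
\[
A=[0,1]\times\{1\}\qquad\text{and}\qquad B=\{(0,0)\}\cup\{(0,2^{-i})\mid i\ge1\}.
\]
For every $k$ there are $k$ disjoint $A$--$B$ arcs: the $i$th runs down from $(1/(2k-i),1)$ to height $2^{-i}$ and then to the left. So no finite set separates $A$ from $B$.

Suppose that there are infinitely many disjoint $A$--$B$ arcs. One of them runs from some $(x,1)$ with $x>0$ to some $(0,2^{-i})$. Almost all the others end below $(0,2^{-i})$, and so by planarity they start to the right of $(x,1)$. They all meet the line $\{c\}\times[0,1]$, where $0<c<x$ is irrational. But this line contains only finitely many points of $X$.
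\end{eg}

\section{Infinite gammoids}\label{gammoids}

In this section we prove Theorem~\ref{gammoid}. We use cells and skeletons for $M=B$. The set $\hat B$ of points dominating $B$ is then precisely the set of points that lie in no cell. By (S2), every skeleton contains $\hat B$.

\begin{lem}\label{locfin}
Let $W$ be a skeleton. Every $w\in W\sm\hat B$ lies in the frontier of only finitely many layers.
\end{lem}

\begin{proof}
Let $D$ be a connected cell containing $w$. Every component of $X\sm W$ with $w$ in its frontier meets $D$. Only finitely many of these components meet $\partial D$. The others lie in $D$, so their frontiers are subsets of the finite set $(D\cap W)\cup\partial D$. Hence only finitely many frontiers occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gammoid}]
(i) Let $(Q_a\mid a\in A)$ be a domination linkage, and let $I\se A$ be finite. A set $T$ of fewer than $|I|$ points misses some $Q_a$ with $a\in I$. By the definition of domination, $a$ is joined to $B$ in $X\sm T$. So $I$ can be linked to $B$ by Lemma~\ref{finite}.

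Conversely, suppose that every finite subset of $A$ can be linked to $B$. Then every cell $C$ contains at most $|\partial C|$ points of $A$. So adding $A$ to a skeleton gives a skeleton, and by Theorem~\ref{skeleton} there is a skeleton $W\supseteq A$.

A \emph{pattern} on a layer $L$ is a set of ordered pairs of distinct points of $\partial L$ that can be joined by arcs whose interiors lie in $L$ and are pairwise disjoint. Each layer has finitely many patterns. So the choices of one pattern for each layer form a compact space in the product topology. Counting pairs from different layers separately, we impose the following conditions for each $w\in W$.
\begin{enumerate}[(a)]
\item At most one chosen pair ends in $w$, and none does if $w\in A$.
\item If $w\notin\hat B$, and either $w\in A$ or a chosen pair ends in $w$, then a chosen pair starts in $w$.
\end{enumerate}
A violation of (a) is witnessed by at most two layers. By Lemma~\ref{locfin}, condition (b) depends on only finitely many layers. So both conditions define closed sets.

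Let $W_0\se W$ be finite. Link $A\cap W_0$ to $B$, and stop each arc at its first point in $\hat B$, which exists because $X\sm\hat B$ is arc-open. By (S1), the points of $W$ on such an arc form a finite sequence or a sequence converging to its last point. The interior of each segment between consecutive points of $W$ lies in a layer. These segments define patterns that satisfy (a) and (b) for all $w\in W_0$. By compactness, some choice of patterns satisfies (a) and (b) for all $w\in W$.

Fix arcs realising these patterns. From each $a\in A$, follow chosen pairs until a point of $\hat B$ is reached, or for ever; this is possible by (b). By (a), we obtain disjoint arcs and rays. The arcs end in $\hat B$. Every tail of one of the rays contains infinitely many points of $W$, and so by (S1) lies in no connected cell. Hence no finite set separates the ray from $B$, and we have a domination linkage.

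(ii) By (i), a set is in $\Lcal_T(X,B)$ if and only if all its finite subsets can be linked to $B$. So it suffices to verify the augmentation axiom for finite linkable sets $I$ and $J$ with $|I|<|J|$. By two applications of Lemma~\ref{finite}, there is a finite graph $H$ in $X$ in which each of $I$ and $J$ can be linked to $B\cap V(H)$. The linkable sets of a finite graph form a matroid \cite{perfect}. So for some $x\in J\sm I$, the set $I\cup\{x\}$ can be linked to $B$ in $H$, and hence in $X$.
\end{proof}

Theorem~\ref{char} characterises spaces, not individual pairs $(A,B)$. A pair can have an Erd\H{o}s--Menger pair without being locally finitely separated, as two opposite sides of a square show. We leave open which pairs in a general Hausdorff space have one in every subspace, and whether Theorem~\ref{main} holds for directed arcs.

\end{document}
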